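\documentclass[a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\isdef}{\coloneqq}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\Rbbb}{\mathbb{R}}
\newcommand{\Zbbb}{\mathbb{Z}}
\newcommand{\Bfrak}{\mathfrak{B}}
\newcommand{\abfm}{\mathbf{a}}
\newcommand{\cbfm}{\mathbf{c}}
\newcommand{\dbfm}{\mathbf{d}}
\newcommand{\ebfm}{\mathbf{e}}
\newcommand{\jbfm}{\mathbf{j}}
\newcommand{\ubfm}{\mathbf{u}}
\newcommand{\vbfm}{\mathbf{v}}
\newcommand{\wbfm}{\mathbf{w}}
\newcommand{\xbfm}{\mathbf{x}}
\newcommand{\zerobfm}{\mathbf{0}}

\title[On the embeddings of hybrid Besov spaces]{On the embeddings of
Besov spaces of hybrid regularity: a short proof}
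\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the embeddings
\(B^{q+sn,\tau}_{\tau} \hookrightarrow \Bfrak^{q,s,\tau}_{\tau}
\hookrightarrow B^{q+s,\tau}_{\tau}\), \(\frac1\tau = s+\frac12\),
between isotropic Besov spaces and Besov spaces of hybrid regularity on
the unit \(n\)-cube, which are due to Harbrecht and von Rickenbach.
The second embedding comes from H\"older's inequality and
\(L^2\)-stability, and needs no localisation of the wavelets.
For the first, we dominate the wavelet coefficients of a function by the
Haar scaling coefficients of its modulus, and use that the Haar low-pass
filter is a strict contraction on \(\ell^\tau\) for \(\tau<2\).
Neither matrix estimates nor interpolation are required.
\end{abstract}

\maketitle

\section{Introduction}

How well a function can be approximated by \(N\) freely chosen wavelets
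depends on the sparsity of its wavelet coefficients, and hence on the basis.
Suppose that the error is measured in the Sobolev space \(H^q(\square)\),
where \(\square \isdef [0,1]^n\). With isotropic wavelets, the rate
\(N^{-s}\) is attained on the Besov space \(B^{q+sn,\tau}_{\tau}(\square)\),
\(\frac1\tau = s+\frac12\), see \cite{DeV98}. With tensor-product wavelets,
it is attained on the Besov space of hybrid regularity
\(\Bfrak^{q,s,\tau}_{\tau}(\square)\), see \cite{BHW23,HvR24,Nit06}.
To compare the two methods, one thus has to compare these spaces.

For \(q=0\), the hybrid spaces are spaces of dominating mixed smoothness.
Their Fourier-analytic versions on \(\Rbbb^n\) were compared with the
isotropic spaces by Nguyen and Sickel \cite{NS17}, by means of Fourier
multipliers. Descriptions of isotropic spaces by tensor-product wavelets,
up to logarithmic corrections, are found in \cite{ACJRV15}, see also
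\cite{SUV21}. The embeddings without any loss,
\begin{equation}\label{eq:embeddings}
	B^{q+sn,\tau}_{\tau}(\square) \hookrightarrow
	\Bfrak^{q,s,\tau}_{\tau}(\square) \hookrightarrow
	B^{q+s,\tau}_{\tau}(\square),
\end{equation}
are the main result of Harbrecht and von Rickenbach
\cite[Theorem 5.3]{HvR24}. Their proof rests on four lemmata: a bound for
the \(\ell^p\)-norm of a matrix if \(p\le1\), a decay estimate for the
entries of the wavelet transform matrices, bounds for the norms of these
matrices, and a formula for the norms of Kronecker products. The range
\(\tau\le1\) is treated by summing matrix entries, and the range
\(\tau>1\) by interpolation.

In this article, we derive \eqref{eq:embeddings} from one short lemma, in
every dimension and for all \(\tau\) at once. From \cite{HvR24}, we take
the idea of changing the basis level by level. The two univariate
inequalities to which this leads are also contained in
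\cite[Lemma 2.5]{HvR24}. What is new is their proof. One of them turns out
to be H\"older's inequality. For the other, we never pair two basis
functions of different levels. Instead, we pass from level to level through
the integrals of \(|f|\) over dyadic intervals, which simply add up.
Estimating by convolutions over unit cells is a standard device for
shift-invariant spaces, cf.\ \cite{AG01}, and a continuous counterpart of
the convolution inequality that we need is used in \cite{NS17}.

Section \ref{sec:wavelets} fixes the wavelet bases and contains the lemma.
The function spaces are recalled in Section \ref{sec:spaces} and compared in
Section \ref{sec:comparison}. Section \ref{sec:conclusion} concludes the
article.

The notation \(A\lesssim B\) means \(A\le CB\) with a constant \(C\) that
may depend on the bases, the dimension, and the indices of the spaces, but
not on the function, the levels, or the locations. By \(A\sim B\) we mean
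\(A\lesssim B\lesssim A\), and \(\|\cdot\|_p\) is the (quasi-)norm of
\(\ell^p\).

\section{Wavelet Bases}\label{sec:wavelets}

We work in the setting of \cite[Section 2]{HvR24} and list only the
properties that will be used.

\subsection{Univariate Wavelet Bases}

Let \(V_{j_0}\subseteq V_{j_0+1}\subseteq\ldots\subseteq L^2([0,1])\) be a
multiresolution analysis with \(\dim V_j\lesssim 2^j\) and uniformly
\(L^2\)-stable bases \(\Phi_j=\{\phi_{j,k}\}_k\) of scaling functions.
For \(j>j_0\), the wavelets \(\Psi_j=\{\psi_{j,k}\}_k\) are a basis of a
complement of \(V_{j-1}\) in \(V_j\), and \(\Psi_{j_0}\isdef\Phi_{j_0}\).
The locations \(k\) are integers. The union of all \(\Psi_j\) is a Riesz
basis of \(L^2([0,1])\), with dual basis \(\{\tilde\psi_{j,k}\}_{j,k}\).

Besides \(\Phi_m\), the space \(V_m\) has the multiscale basis
\(\Psi_{\le m}\isdef\Psi_{j_0}\cup\dots\cup\Psi_m\). Every \(f\in V_m\)
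therefore has two expansions
\begin{equation}\label{eq:expansions}
	f=\sum_k c_k\phi_{m,k}=\sum_{j=j_0}^m\sum_k d_{j,k}\psi_{j,k},
	\qquad d_{j,k}=\langle\tilde\psi_{j,k},f\rangle .
\end{equation}
We write \(\cbfm=(c_k)_k\), \(\dbfm_j=(d_{j,k})_k\), and
\(\dbfm=(d_{j,k})_{j,k}\). The stability of the two bases means that
\begin{equation}\label{eq:stability}
	\|\cbfm\|_2\sim\|f\|_{L^2([0,1])}\sim\|\dbfm\|_2 .
\end{equation}
Finally, the bases are said to \emph{decay of order \(\alpha\)} if
\begin{equation}\label{eq:decay}
	|\phi_{j,k}(x)|,\ |\psi_{j,k}(x)|,\ |\tilde\psi_{j,k}(x)|
	\lesssim 2^{j/2}\big(1+|2^jx-k|\big)^{-\alpha},\qquad x\in[0,1].
\end{equation}
The compactly supported bases of \cite{CDV93,DKU99} decay of every order.

\subsection{Multivariate Wavelet Bases}\label{sec:multivariate}

The \emph{isotropic} wavelets of level \(m>j_0\) are the elements of the sets
\[
	\Theta_m^{\ebfm}\isdef\Theta_m^{e_1}\otimes\dots\otimes\Theta_m^{e_n},
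	\qquad \ebfm\in\{0,1\}^n\setminus\{\zerobfm\},
\]
where \(\Theta_m^0\isdef\Phi_{m-1}\) and \(\Theta_m^1\isdef\Psi_m\).
The \emph{tensor-product} wavelets of level \(m\) are the elements of the sets
\[
	\Psi_{\jbfm}\isdef\Psi_{j_1}\otimes\dots\otimes\Psi_{j_n},
	\qquad j_1,\dots,j_n\ge j_0,\quad |\jbfm|_\infty=m.
\]
On level \(j_0\), both bases consist of
\(\Phi_{j_0}\otimes\dots\otimes\Phi_{j_0}\).

If every factor \(\Phi_{m-1}\) of \(\Theta_m^{\ebfm}\) is replaced by
\(\Psi_{\le m-1}\), the span does not change. The resulting set
\(\Psi_m^{\ebfm}\) is the union of those \(\Psi_{\jbfm}\) with \(j_i=m\)
whenever \(e_i=1\), and \(j_i<m\) whenever \(e_i=0\). Hence, the sets
\(\Psi_m^{\ebfm}\), \(\ebfm\neq\zerobfm\), partition the tensor-product
wavelets of level \(m\). In particular, the wavelets of level \(m\) of
either kind are a basis of one and the same finite-dimensional space \(Z_m\).

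\subsection{An Auxiliary Result}

All the analysis is contained in the following lemma.

\begin{lemma}\label{lm:univariate}
	Let \(s\ge0\) and \(\frac1\tau=s+\frac12\), and let \(f\in V_m\) be
	expanded as in \eqref{eq:expansions}. Then
	\[
		\|\cbfm\|_\tau\lesssim 2^{sm}\|\dbfm\|_\tau .
	\]
	If \eqref{eq:decay} holds with \(\alpha>\max\{1,\frac1\tau\}\), then also
	\[
		\|\dbfm\|_\tau\lesssim\|\cbfm\|_\tau .
	\]
\end{lemma}

\begin{proof}
	Since \(\tau\le2\), H\"older's inequality and \eqref{eq:stability} give
	\[
		\|\cbfm\|_\tau\le(\dim V_m)^{s}\|\cbfm\|_2
		\lesssim 2^{sm}\|\dbfm\|_2\le 2^{sm}\|\dbfm\|_\tau .
	\]

	For \(\tau=2\), the second claim is \eqref{eq:stability}, so let
	\(\tau<2\). We extend all functions and sequences by zero and consider
	the Haar scaling coefficients of \(|f|\),
	\[
		\abfm_j(k)\isdef 2^{j/2}\int_{I_{j,k}}|f(x)|\dint x,
		\qquad I_{j,k}\isdef 2^{-j}[k,k+1),\quad k\in\Zbbb .
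	\]
	They satisfy
	\(\abfm_{j-1}(k)=2^{-1/2}\big(\abfm_j(2k)+\abfm_j(2k+1)\big)\).
	As \((x+y)^\tau\le\max\{1,2^{\tau-1}\}(x^\tau+y^\tau)\) for
	\(x,y\ge0\), it follows that
	\begin{equation}\label{eq:contraction}
		\|\abfm_{j-1}\|_\tau\le\varrho\,\|\abfm_j\|_\tau,
		\qquad
		\varrho\isdef\max\big\{2^{-\frac12},\,2^{\frac12-\frac1\tau}\big\}<1 .
	\end{equation}

	Next, put \(\wbfm(k)\isdef(1+|k|)^{-\alpha}\). By \eqref{eq:decay}, both
	\(|\phi_{j,k}|\) and \(|\tilde\psi_{j,k}|\) are
	\(\lesssim 2^{j/2}\wbfm(k-\ell)\) on \(I_{j,\ell}\). Inserting this into
	\(|f|\le\sum_k|c_k||\phi_{m,k}|\) and into
	\(|d_{j,k}|\le\sum_\ell\int_{I_{j,\ell}}|\tilde\psi_{j,k}||f|\dint x\),
	we obtain the entrywise bounds
	\begin{equation}\label{eq:convolutions}
		\abfm_m\lesssim\wbfm*|\cbfm|,\qquad |\dbfm_j|\lesssim\wbfm*\abfm_j .
	\end{equation}
	Convolution with \(\wbfm\) is bounded on \(\ell^\tau(\Zbbb)\). Indeed,
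	\(\|\cdot\|_\tau^r\) is subadditive for \(r\isdef\min\{1,\tau\}\), so that
	\(\|\wbfm*\xbfm\|_\tau^r\le\sum_k\wbfm(k)^r\,\|\xbfm\|_\tau^r\), and
	the sum is finite because \(\alpha r>1\). Thus, \eqref{eq:contraction}
	and \eqref{eq:convolutions} yield
	\begin{equation}\label{eq:chain}
		\|\dbfm_j\|_\tau\lesssim\|\abfm_j\|_\tau
		\le\varrho^{m-j}\|\abfm_m\|_\tau
		\lesssim\varrho^{m-j}\|\cbfm\|_\tau .
	\end{equation}
	It remains to sum the \(\tau\)-th powers over \(j\le m\).
\end{proof}

\section{Function Spaces}\label{sec:spaces}

We sum wavelet expansions level by level, that is, we write them as
\(u=\sum_{m\ge j_0}z_m\) with \(z_m\in Z_m\). By Section
\ref{sec:multivariate}, an expansion in one basis is then also an expansion
in the other, with the same partial sums. Let \(\vbfm_m\) and \(\ubfm_m\) be
the coefficient vectors of \(z_m\) in the isotropic and in the
tensor-product basis, respectively. For \(|\jbfm|_\infty=m\), let
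\(\ubfm_{\jbfm}\) be the part of \(\ubfm_m\) that belongs to
\(\Psi_{\jbfm}\).

The following spaces are those of \cite[Definitions 3.6 and 3.8]{HvR24},
written in terms of these \(L^2\)-normalised coefficients.

\begin{definition}\label{def:spaces}
	Let \(t,q\in\Rbbb\), \(s\ge0\), and \(0<p,\kappa<\infty\). The
	\emph{isotropic Besov space} \(B^{t,p}_{\kappa}(\square)\) and the
	\emph{Besov space of hybrid regularity}
	\(\Bfrak^{q,s,p}_{\kappa}(\square)\) consist of all \(u\) for which
	\begin{align*}
		\|u\|_{B^{t,p}_{\kappa}(\square)}^{\kappa}
		&\isdef\sum_{m\ge j_0}
		\Big[2^{(t+n(\frac12-\frac1p))m}\,\|\vbfm_m\|_p\Big]^{\kappa},\\
		\|u\|_{\Bfrak^{q,s,p}_{\kappa}(\square)}^{\kappa}
		&\isdef\sum_{\jbfm}
		\Big[2^{q|\jbfm|_\infty+(s+\frac12-\frac1p)|\jbfm|_1}\,
		\|\ubfm_{\jbfm}\|_p\Big]^{\kappa},
	\end{align*}
	respectively, is finite.
\end{definition}

For \(p=\kappa=\tau\) with \(\frac1\tau=s+\frac12\), the weight involving
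\(|\jbfm|_1\) disappears, and we are left with
\begin{equation}\label{eq:norms}
	\|u\|_{B^{t,\tau}_{\tau}(\square)}^{\tau}
	=\sum_{m\ge j_0}2^{\tau(t-sn)m}\|\vbfm_m\|_\tau^\tau,
	\qquad
	\|u\|_{\Bfrak^{q,s,\tau}_{\tau}(\square)}^{\tau}
	=\sum_{m\ge j_0}2^{\tau qm}\|\ubfm_m\|_\tau^\tau .
\end{equation}

\section{Comparison of Isotropic and Hybrid Regularity}
\label{sec:comparison}

We can now prove the embeddings by changing the basis in one variable at a
time.

\begin{theorem}\label{thm:main}
	Suppose that \eqref{eq:decay} holds for some \(\alpha>1\). Let
	\(q\in\Rbbb\), \(0\le s<\alpha-\frac12\), and \(\frac1\tau=s+\frac12\).
	Then, in every dimension \(n\), we have the continuous embeddings
	\[
		B^{q+sn,\tau}_{\tau}(\square) \hookrightarrow
		\Bfrak^{q,s,\tau}_{\tau}(\square) \hookrightarrow
		B^{q+s,\tau}_{\tau}(\square).
	\]
	The second one holds for all \(s\ge0\) and without \eqref{eq:decay}.
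\end{theorem}

\begin{proof}
	By \eqref{eq:norms} with \(t=q+sn\) and \(t=q+s\), the two embeddings
	follow from the two inequalities
	\begin{equation}\label{eq:level}
		\|\ubfm_m\|_\tau\lesssim\|\vbfm_m\|_\tau
		\lesssim 2^{(n-1)sm}\|\ubfm_m\|_\tau .
	\end{equation}
	These are trivial for \(m=j_0\). For \(m>j_0\), it suffices to prove
	them for a function \(z\) in the span of a single set
	\(\Theta_m^{\ebfm}\), since the \(\tau\)-th powers of the norms add up
	over \(\ebfm\).

	We pass from \(\Theta_m^{\ebfm}\) to \(\Psi_m^{\ebfm}\) by replacing the
	factors \(\Phi_{m-1}\) by \(\Psi_{\le m-1}\), one after the other. To
	replace the \(i\)-th factor, write \(z=\sum_\nu f_\nu(x_i)\,g_\nu\),
	where \(f_\nu\in V_{m-1}\) and \(g_\nu\) runs through the current basis
	in the other variables. The old coefficient vector \(\xbfm\) of \(z\)
	consists of the vectors \(\cbfm\) of all \(f_\nu\), and the new one,
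	\(\xbfm'\), of their vectors \(\dbfm\). Applying Lemma
	\ref{lm:univariate} to each \(f_\nu\) and summing the \(\tau\)-th powers
	over \(\nu\), we get
	\[
		\|\xbfm'\|_\tau\lesssim\|\xbfm\|_\tau\lesssim 2^{sm}\|\xbfm'\|_\tau,
	\]
	where only the first inequality uses \eqref{eq:decay} and
	\(\alpha>\frac1\tau\). As \(\ebfm\ne\zerobfm\), there are at most
	\(n-1\) replacements, which proves \eqref{eq:level}.
\end{proof}

\begin{remark}
	Theorem \ref{thm:main} contains \cite[Theorem 5.3]{HvR24}, where it is
	assumed in addition that \(t>\max\{0,n(s-\frac12)\}\) for \(t=q+s\) and
	\(t=q+sn\). This condition concerns only the interpretation of the
	spaces. It makes the expansions converge in \(L^1(\square)\), because
	\eqref{eq:decay}, H\"older's inequality, and \eqref{eq:norms} give
	\[
		\|z_m\|_{L^1(\square)}\lesssim 2^{-nm/2}\|\vbfm_m\|_1
		\lesssim 2^{(\max\{0,\,n(s-\frac12)\}-t)m}
		\|u\|_{B^{t,\tau}_{\tau}(\square)} .
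	\]
	The coefficients are recovered from the sum by the bounded dual
	wavelets, so all three spaces are then spaces of integrable functions.
	If the wavelets are moreover sufficiently regular and accurate, then
	\(B^{t,\tau}_{\tau}(\square)\) is the Besov space defined by moduli of
	smoothness, see \cite[Chapter 3]{Coh03}. This identification is the same
	as in \cite{HvR24} and does not enter the proof above.
\end{remark}

\begin{remark}
	The same argument gives the first embedding for other indices, a
	question raised at the beginning of \cite[Section 5]{HvR24}. Let
	\(0<p,\kappa<\infty\), let \eqref{eq:decay} hold with
	\(\alpha>\max\{1,\frac1p\}\), and assume that
	\(\delta\isdef s-\max\{0,\frac1p-1\}>0\). The derivation of
	\eqref{eq:chain} did not use \(\varrho<1\). It is therefore valid with
	\(p\) in place of \(\tau\), also in the definition of \(\varrho\).
	Applied in one variable at a time, it yields
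	\(\|\ubfm_{\jbfm}\|_p\lesssim\varrho^{nm-|\jbfm|_1}\|\vbfm_m\|_p\) for
	\(|\jbfm|_\infty=m\). With \(\sigma\isdef s+\frac12-\frac1p\), we have
	\(\varrho=2^{\sigma-\delta}\), and hence
	\[
		2^{qm+\sigma|\jbfm|_1}\|\ubfm_{\jbfm}\|_p
		\lesssim 2^{-\delta(nm-|\jbfm|_1)}\,2^{(q+\sigma n)m}\|\vbfm_m\|_p .
	\]
	Since \(\sum_{|\jbfm|_\infty=m}2^{-\kappa\delta(nm-|\jbfm|_1)}
	\le(1-2^{-\kappa\delta})^{-n}\), summing the \(\kappa\)-th powers shows
	\(B^{q+sn,p}_{\kappa}(\square)\hookrightarrow
	\Bfrak^{q,s,p}_{\kappa}(\square)\). The condition \(\delta>0\) is the
	one found in \cite{NS17} for \(q=0\) on \(\Rbbb^n\).
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have seen that each of the embeddings \eqref{eq:embeddings} has an
elementary reason. The second one is a dimension count: on level \(m\), the
change of basis affects at most \(n-1\) variables, and H\"older's inequality
costs a factor \(2^{sm}\) in each of them. The first one holds because Haar
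averaging contracts \(\ell^\tau\) for \(\tau<2\). The decay of the wavelets
serves only to transfer this contraction to the given basis, by one
convolution on either side.

\end{document}
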